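\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{\bf Acyclic colouring of graphs with bounded codegree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon, McDiarmid and Reed [1991] proved that every $K_{2,t}$-free graph with maximum degree $\Delta$ has an acyclic colouring with $O(\Delta\sqrt{t})$ colours. The correct dependence on $t$ has remained unknown. We show that the worst-case number of colours is $\Theta(\Delta+\Delta\sqrt{t/\log\Delta})$, with absolute implied constants, whenever $2\leq t\leq\Delta^{2/3}/(\log\Delta)^{100}$. Up to the logarithmic factor, this is the whole range in which the 1991 bound improves on the bound for arbitrary graphs. In particular, $O(\Delta)$ colours suffice precisely when $t=O(\log\Delta)$. The proof analyses a weighted random colouring by high moments, and repairs it by a counting argument.
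\end{abstract}

\section{Acyclic Colouring}

In 1973, Gr\"unbaum~\cite{Grunbaum} introduced the following strengthening of proper colouring. A vertex colouring of a graph $G$ is \emph{acyclic} if it is proper and every cycle receives at least three colours. The \emph{acyclic chromatic number} $\chi_a(G)$ is the least number of colours in such a colouring. Answering a question of Erd\H{o}s, Alon, McDiarmid and Reed~\cite{AMR} proved that $\chi_a(G)=O(\Delta^{4/3})$ for graphs with maximum degree $\Delta$, and that some graphs need $\Omega(\Delta^{4/3}/(\log\Delta)^{1/3})$ colours. The exponent $4/3$ is caused by pairs of vertices with many common neighbours. A graph is \emph{$K_{2,t}$-free} if any two vertices have fewer than $t$ common neighbours. Let $a(\Delta,t)$ be the maximum of $\chi_a(G)$ over all finite $K_{2,t}$-free graphs $G$ with maximum degree at most $\Delta$.

\begin{thm}[\cite{AMR}]\label{Old}
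For all $t\geq2$ and $\Delta\geq1$, we have $a(\Delta,t)=O(\Delta\sqrt t)$.
\end{thm}

Gon\c{c}alves, Montassier and Pinlou~\cite{GMP} improved the implied constant using entropy compression. Chuet, Cohen and Pirot~\cite{CCP} extended the bound to other forbidden subgraphs. For $K_{2,t}$ they record the upper bound $O(\Delta\sqrt t)$ and the lower bound $\Delta/2$. They also determine the acyclic chromatic number of random graphs up to a polylogarithmic factor.

Our main result determines the dependence on $t$. Logarithms are natural.

\begin{thm}\label{Main}
For every sufficiently large $\Delta$ and every integer $t$ with $2\leq t\leq \Delta^{2/3}/(\log\Delta)^{100}$,
$$10^{-4}\,\Delta\max\Big\{1,\sqrt{t/\log\Delta}\Big\}\;\leq\; a(\Delta,t)\;\leq\;201\,\Delta\max\Big\{1,\sqrt{t/\log\Delta}\Big\}.$$
\end{thm}

Thus the factor $\sqrt t$ in Theorem~\ref{Old} can be deleted when $t\leq\log\Delta$, and can be divided by $\sqrt{\log\Delta}$ for larger $t$. For example, if $t$ is fixed and $\Delta$ is large, then $201\Delta$ colours suffice regardless of $t$. For $t\geq\Delta^{2/3}$, Theorem~\ref{Old} is no better than the general $O(\Delta^{4/3})$ bound. We do not close the logarithmic gap for general graphs, and we make no attempt to optimise constants.

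Logarithmic savings in colouring go back to Johansson~\cite{Johansson}, whose idea of maintaining a weight for each vertex--colour pair we use; see \cite{MR} for an exposition and \cite{FM,Chuet} for related results. The closest general tools are the theorems on matchings with forbidden configurations by Delcourt and Postle~\cite{DP} and by Glock, Joos, Kim, K\"uhn and Lichev~\cite{GJKKL}. The former should also yield our upper bound, with a constant depending on $\varepsilon$, when $\Delta^{\varepsilon}\leq t\leq\Delta^{2/3-\varepsilon}$. These theorems need configurations of bounded size and polynomially small codegrees. For small $t$ we must control cycles of unbounded length, and for $t$ near $\Delta^{2/3}$ the relevant codegrees are only polylogarithmically small.

Section~\ref{Framework} describes a random colouring and proves a general tail bound for it. Section~\ref{Applications} applies this bound and proves Theorem~\ref{Main}. Section~\ref{Reflection} discusses the limits of the method.

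\section{Random Framework}\label{Framework}

Fix $\Delta$ and $t$ as in Theorem~\ref{Main}, and a $K_{2,t}$-free graph $G$ with maximum degree at most $\Delta$. All implied constants are absolute. Define
$$\ell:=\log\Delta,\qquad k:=\big\lceil100\Delta\max\{1,\sqrt{t/\ell}\}\big\rceil,\qquad\rho:=2/k,$$
$$L:=\lceil5\ell\rceil,\qquad T:=\lceil\ell^8\rceil,\qquad m:=\lceil\ell^{11}\rceil,\qquad M:=\lceil\ell^{13}\rceil.$$
Then
\begin{equation}\label{Params}
\Delta\rho\leq\tfrac1{50},\qquad t\Delta^2/k^2\leq10^{-4}\ell,\qquad t^2/k\leq\ell^{-149},\qquad k\leq\Delta^{4/3}.
\end{equation}
For $j\geq1$, two distinct vertices are joined by at most $t\Delta^{j-1}$ paths with $j$ internal vertices, since there are at most $t$ choices for the last internal vertex. So each vertex is in at most $t\Delta^{2j-2}$ cycles of length $2j$.

An \emph{assignment} is a pair $(v,c)$ with $v\in V(G)$ and $c\in\{1,\dots,k\}$; it is \emph{on} $v$ and has \emph{colour} $c$. An \emph{alternating} path, cycle or tree is a subgraph of that kind together with a proper colouring of it by two colours. Its \emph{members} are the corresponding assignments, and we treat it as the set of its members. A \emph{conflict} is either a pair $\{(u,c),(v,c)\}$ with $uv\in E(G)$, or an alternating cycle of length at most $L$. The \emph{weight} of a set $F$ of assignments is $\rho^{|F|}$. By \eqref{Params}, for every assignment $\alpha$,
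\begin{equation}\label{Base}
\sum_{\text{conflicts }C\ni\alpha}\rho^{|C|-1}\;\leq\;\Delta\rho+\sum_{j\geq2}kt\Delta^{2j-2}\rho^{2j-1}\;\leq\;1+\frac{16t\Delta^2}{k^2}\;\leq\;\frac{\ell}{500}.
\end{equation}

We colour $G$ in $T$ rounds, according to a partition $V_1,\dots,V_T$ of $V(G)$. A conflict is \emph{crowded} if two of its vertices are in the same part.

\begin{lem}\label{Partition}
There is a partition such that for every vertex $u$, the crowded conflicts through $u$ have total weight at most $\ell^{-4}$.
\end{lem}

\begin{proof}
Put each vertex in a uniformly random part, independently, and condition on the part of $u$. By \eqref{Base}, the conflicts through $u$ have total weight at most $\ell$. So the crowded ones have expected weight at most $L^2\ell/T=O(\ell^{-5})$.

For $y\neq u$, at most $jt\Delta^{2j-3}$ cycles of length $2j$ contain $u$ and $y$. Hence moving $y$ changes the crowded weight by at most
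$$k\rho^2+\sum_{j\geq2}jk^2t\Delta^{2j-3}\rho^{2j}=O(\ell/\Delta).$$
The maximum changes, summed over $y$, total at most $L\ell$. By the bounded differences inequality~\cite{McDiarmid}, the claim fails at $u$ with probability $\exp(-\Omega(\Delta\ell^{-11}))$. This event depends only on vertices within distance $L$ of $u$. So it is mutually independent of all but $\Delta^{O(L)}$ other such events, and the Lov\'asz Local Lemma~\cite{EL} applies.
\end{proof}

Fix this partition. Each assignment $\alpha$ has a number $p_\alpha$, initially $1/k$. At the start of round $i$, for each $v\in V_i$ define
$$S_v:=\sum_cp_{(v,c)}\qquad\text{and}\qquad q_{(v,c)}:=\frac{p_{(v,c)}}{\max\{S_v,1/2\}}.$$
The vertices $v\in V_i$ then act independently: $v$ \emph{picks} $(v,c)$ with probability $q_{(v,c)}$, and picks nothing with the remaining probability. Let $Y_\alpha$ be the indicator that $\alpha$ is picked.

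Let $\beta$ be on a vertex in $V_i$, and let $\alpha$ be on a vertex in a later part. Say $\beta$ \emph{threatens} $\alpha$ if some conflict contains $\alpha$ and $\beta$, and all its other members were picked before round $i$. Consider the following random variables.
\begin{itemize}
\item $H(\alpha)$ is the sum of $q_\beta$ over all $\beta$ that threaten $\alpha$.
\item For $\alpha\neq\alpha'$, $J(\alpha,\alpha')$ is the sum of $q_\beta$ over all $\beta$ that threaten both $\alpha$ and $\alpha'$.
\item For $\alpha$ not on $z$, $N(\alpha,z)$ is the number of colours $b$ such that some conflict contains $\alpha$ and $(z,b)$, and has all its other members picked.
\end{itemize}
Define $H_i$ and $J_i$ by restricting to assignments $\beta$ on $V_1\cup\dots\cup V_i$. Define $N_i$ using only the picks made before round $i$. These are all known at the start of round $i$. A vertex $v$ in a later part is \emph{safe} in round $i$ if
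\begin{equation}\label{Safe}
H_i(\alpha)\leq\ell/40,\quad J_i(\alpha,\alpha')\leq\ell^{-35},\quad N_i(\alpha,z)\leq\Delta^{3/4},\quad N_i(\beta,v)\leq\Delta^{3/4}
\end{equation}
for every $\alpha$ on $v$ and all $\alpha',z,\beta$ for which these are defined.

For $z\in V_i$, let $h(\alpha,z)$ be the sum of $q_\beta$ over the assignments $\beta$ on $z$ that threaten $\alpha$. Round $i$ ends with an update of each $\alpha$ on a vertex $v$ in a later part. If $v$ is not safe in round $i$, or some assignment picked in this round threatens $\alpha$, then set $p_\alpha:=0$. Otherwise divide $p_\alpha$ by $\prod_{z\in V_i}(1-h(\alpha,z))$.

By induction on the round, we always have
\begin{equation}\label{Cap}
p_\alpha\leq\Delta^{1/20}/k,\qquad q_\alpha\leq\Delta^{-19/20},\qquad\text{and }h(\alpha,z)\leq\Delta^{-1/5}\text{ if $\alpha$ is on a safe vertex}.
\end{equation}
Indeed, the first bound implies the second, which with \eqref{Safe} implies the third. Since $1/(1-h)\leq\exp(2h)$ for $0\leq h\leq\frac12$, a non-zero $p_\alpha$ is then at most $\exp(2H_i(\alpha))/k\leq\Delta^{1/20}/k$ after round $i$.

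A \emph{monomial} with \emph{support} $F$ is a product $\prod_{\beta\in F}Z_\beta$, where each $Z_\beta$ is $Y_\beta$ or $q_\beta$. Its weight is $\rho^{|F|}$. The empty monomial is $1$. A \emph{polynomial} is a linear combination of monomials with non-negative deterministic coefficients, and its weight is defined by linearity. A non-negative random variable $X$ is \emph{$\mu$-bounded} if, for every set $U$ of at most $M/2$ assignments, $X$ is always at most some polynomial $P_U$ of weight at most $\mu$, all of whose supports are disjoint from $U$ and have size at most $2L$.

\begin{thm}\label{Tail}
If $X$ is $\mu$-bounded, then $\PP(X>2\mu)\leq2^{1-m}$.
\end{thm}

The proof follows the moment method for upper tails of Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR}, with the next lemma in place of independence.

\begin{lem}\label{Spread}
Every monomial whose support $F$ has size at most $M$ has expectation at most $2\rho^{|F|}$.
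\end{lem}

\begin{proof}
Let $W_i$ be the product of $Z_\beta$ over the members of $F$ on $V_1\cup\dots\cup V_i$, and of $2p_\alpha$ over the set $F'$ of remaining members, evaluated after round $i$. Then $W_0=\rho^{|F|}$, and $W_T$ is the monomial.

Condition on the history before round $i$. If some member of $F'$ is on an unsafe vertex, then $W_i=0$. Otherwise the expectation of $W_i$ factorises over $z\in V_i$. Call $z$ \emph{prescribed} if the monomial has a factor $Y_\beta$ with $\beta$ on $z$. We may assume there is only one such factor for each $z$, as otherwise the monomial is zero.

A prescribed vertex picks its $\beta$ with probability $q_\beta\leq2p_\beta$. By \eqref{Cap}, it multiplies $\prod_{\alpha\in F'}p_\alpha$ by at most $\exp(2M\Delta^{-1/5})$. There are at most $M$ prescribed vertices.

Suppose $z$ is not prescribed. Let $j_z$ be the sum, over unordered pairs in $F'$, of the probability that the pick of $z$ threatens both. Note that $\prod_{\alpha\in F'}(1-h(\alpha,z))\geq1-\sum_{\alpha\in F'}h(\alpha,z)\geq\frac12$. By Bonferroni's inequality, $z$ multiplies $\prod_{\alpha\in F'}p_\alpha$ by a factor with expectation at most
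$$\frac{1-\sum_{\alpha\in F'}h(\alpha,z)+j_z}{\prod_{\alpha\in F'}(1-h(\alpha,z))}\leq1+2j_z.$$
By \eqref{Safe}, $\sum_z2j_z\leq M^2\ell^{-35}$. Each factor $q_\beta$ belonging to this round is at most $2p_\beta$. Hence
$$\E W_i\leq\exp\big(M^2\ell^{-35}+2M^2\Delta^{-1/5}\big)\,\E W_{i-1}.$$
Over $T$ rounds these factors multiply to $\exp(O(1/\ell))\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tail}]
We claim that for $0\leq j\leq m$, the variable $X^j$ is at most a polynomial of weight at most $\mu^j$ with supports of size at most $2Lj$. To pass from $j$ to $j+1$, multiply each monomial by $P_U$, where $U$ is its support. This is possible since $2Lm\leq M/2$. Lemma~\ref{Spread} now gives $\E X^m\leq2\mu^m$, and Markov's inequality completes the proof.
\end{proof}

\section{Applications}\label{Applications}

To show that a variable is $\mu$-bounded, we must handle cycles that meet $U$. We do so by keeping only one or two pieces of such a cycle.

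Let $K$ be a set of at most $M$ assignments. A \emph{$K$-link} is the set of internal members of an alternating path with both ends in $K$, provided that this set is non-empty, disjoint from $K$, and of size at most $L$. Its \emph{colours} are the two colours of the path. Let $\sigma:=4t/k$. Since $\sum_{j\geq1}t\Delta^{j-1}\rho^j\leq\sigma$,
\begin{equation}\label{Links}
\text{the $K$-links with two given colours have total weight at most }M^2\sigma.
\end{equation}
A \emph{$K$-bridge} is either a $K$-link both of whose colours occur in $K$, or the union of two disjoint $K$-links with the same colours. At least one colour of every link occurs at an end. So by \eqref{Params}, the $K$-bridges have total weight at most
\begin{equation}\label{Bridges}
M^3\sigma+kM^4\sigma^2=O(\ell^{-97}).
\end{equation}

Suppose that a conflict $C$ has at least two members in $K$, and a member $\beta\notin K$. Then $C$ is a cycle, and $\beta$ is in a $K$-link contained in $C$. In fact, $\beta$ is in a $K$-bridge contained in $C$. This is clear if both colours of $C$ occur in $K$. Otherwise no two members of $C\cap K$ are consecutive, so $C$ contains a second link.

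\subsection{Threats}

First we show that a given vertex is very likely to stay safe and to pick a colour.

\begin{lem}\label{Threats}
Each $H(\alpha)$ is $\frac{\ell}{100}$-bounded, each $J(\alpha,\alpha')$ is $\ell^{-36}$-bounded, and each $N(\alpha,z)$ is $\frac12\Delta^{3/4}$-bounded.
\end{lem}

\begin{proof}
Fix $U$, and say $\alpha=(v,c)$. By \eqref{Cap}, the terms of $H$ or $J$ with $\beta\in U$ sum to at most the constant $M\Delta^{-19/20}$. So consider $\beta\notin U$.

For $H(\alpha)$, let $K:=U\cup\{\alpha\}$, and let $C$ be a conflict through which $\beta$ threatens $\alpha$. If $C\cap K=\{\alpha\}$, then bound the term $q_\beta$ by the monomial with support $C\setminus\{\alpha\}$ that has factor $q_\beta$ at $\beta$ and indicators elsewhere. Here $C$ determines $\beta$, which is the member of $C\setminus\{\alpha\}$ in the latest part. By \eqref{Base}, these monomials have total weight at most $\ell/500$. Otherwise $\beta$ is in a $K$-bridge contained in $C$, and we use the analogous monomial supported on that bridge. By \eqref{Bridges}, these have total weight $O(L\ell^{-97})$. This proves the first claim.

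For $J(\alpha,\alpha')$, let $K:=U\cup\{\alpha,\alpha'\}$. Let $C$ and $C'$ be conflicts through which $\beta$ threatens $\alpha$ and $\alpha'$. If $C\cap K\neq\{\alpha\}$, then use a bridge as above. Now assume $C\cap K=\{\alpha\}$.

Suppose $C'\not\subseteq K\cup C$. Since $\alpha',\beta\in K\cup C$, the conflict $C'$ contains a $(K\cup C)$-bridge $B$, and all members of $B$ are picked. Use the monomial supported on $(C\setminus\{\alpha\})\cup B$. By \eqref{Base} and \eqref{Bridges}, the total weight is $O(\ell^{-96})$.

Finally suppose $C'\subseteq K\cup C$. We claim that one of the following holds:
\begin{enumerate}
\item[(i)] some vertex of $C$ other than $v$ is adjacent to a vertex $y\neq v$ used by $K$;
\item[(ii)] $C$ is a cycle whose colour other than $c$ is the colour of $\alpha'$.
\end{enumerate}
Let $P$ be the maximal run of consecutive members of $C'$ that contains $\beta$ and lies in $C\setminus\{\alpha\}$. Then $\alpha'\notin P$, and the members of $C'$ next to $P$ are in $K$. If one of them is not on $v$, then (i) holds. Otherwise there is only one such member, so $C'=P\cup\{\alpha'\}$ and $\alpha'=(v,c')$ with $c'\neq c$. Then $P$ has a member of colour $c'$, and (ii) holds.

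In this last case, use the monomial supported on $C\setminus\{\alpha\}$. Those of type (ii) have total weight at most $\sum_{j\geq2}t\Delta^{2j-2}\rho^{2j-1}\leq\ell/k$. Those of type (i) with $|C|=2$ have total weight at most $Mt\rho$. For cycles of type (i), fix $y$. There are at most $2t\Delta^{i-1}$ paths $vx_1\dots x_i$ with $x_i$ adjacent to $y$, as is seen by separating the case $x_{i-1}=y$. For $i\leq j$, each extends to at most $t\Delta^{2j-i-2}$ cycles of length $2j$. So the total weight is at most
$$M\sum_{j\geq2}2jkt^2\Delta^{2j-3}\rho^{2j-1}=O(Mt^2/k).$$
By \eqref{Params}, all these contributions sum to less than $\ell^{-36}$.

For $N(\alpha,z)$, let $K:=U\cup\{\alpha\}$. At most $M$ colours occur in $K$. For any other colour $b$ that is counted, the conflict is a cycle with colours $b$ and $c$. It has a second member of colour $b$, so it contains a $(K\cup\{(z,b)\})$-link, whose members are picked. By \eqref{Links}, $N(\alpha,z)$ is at most a polynomial of weight $M+kM^2\sigma=M+4M^2t\leq\frac12\Delta^{3/4}$.
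\end{proof}

\begin{lem}\label{Mass}
For each vertex $v$, the probability that $S_v<\frac12$ and $v$ is safe in every round before its own is at most $\exp(1-\frac12\Delta^{1/20})$.
\end{lem}

\begin{proof}
Follow the sum $S$ of $p_\alpha$ over the assignments $\alpha$ on $v$, which starts at $1$. Stop at the start of the round of $v$, or of the first round in which $v$ is unsafe. Within a round, reveal the picks one vertex $z$ at a time, applying the part of the update due to $z$. Let $\zeta$ be the sum of $p_\alpha/(1-h(\alpha,z))$ over those $\alpha$ on $v$ threatened by the pick of $z$. Then $S$ changes by $\E\zeta-\zeta$, where the expectation is conditional on the past.

As in \eqref{Cap}, each $p_\alpha/(1-h(\alpha,z))$ is at most $\Delta^{1/20}/k$. So \eqref{Safe} implies that $0\leq\zeta\leq\Delta^{-1/5}$, and that the values $\E\zeta$ sum to at most $\Delta^{1/20}\ell$ over all steps. Let $\theta:=\Delta^{1/20}$. Since $\theta\zeta\leq1$,
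$$\E\exp\big(\theta(\zeta-\E\zeta)\big)\leq\exp\big(\theta^2\E\zeta^2\big)\leq\exp\big(\Delta^{-1/10}\E\zeta\big).$$
The exponents on the right always sum to at most $1$. Hence $\E\exp(\theta(1-S))\leq\exp(1)$ when we stop, and Markov's inequality applies.
\end{proof}

\subsection{Faults}

A \emph{cluster} is an alternating tree with $L$ vertices. A vertex is \emph{faulty} if it is in a conflict or cluster all of whose members are picked. Every conflict whose members are all picked is crowded. Otherwise its second-last member would threaten its last member, which could then not be picked. The next lemma uses this to show that faults are rare.

\begin{lem}\label{Fault}
Let $K$ be a set of fewer than $M$ assignments, and let $R\subseteq K$ with $|R|\leq3$. Let $u$ be a vertex not used by $K$, such that every neighbour of $u$ used by $K$ is used by $R$. Then there is a polynomial of weight at most $2\ell^{-4}$, with supports disjoint from $K$ and of size at most $L+1$, that is at least $1$ whenever $u$ is faulty and all members of $R$ are picked.
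\end{lem}

\begin{proof}
Suppose that $u$ picks $(u,b)$, which lies in a picked conflict or cluster $W$, and that $R$ is picked. In each of four cases we find a picked set disjoint from $K$. The polynomial is the sum of $\prod_{\beta\in F}Y_\beta$ over all sets $F$ that can arise.

If $b$ occurs in $K$, take $\{(u,b)\}$. These sets have total weight at most $M\rho$. From now on assume that $b$ does not occur in $K$.

If $W$ is a conflict disjoint from $K$, take $W$. By Lemma~\ref{Partition}, the total weight is at most $\ell^{-4}$.

If $W$ is a cluster with $W\cap K\subseteq R$, take $W\setminus R$. There are at most $4^{L-1}$ rooted plane trees with $L$ vertices, so $u$ is in at most $k^2(4\Delta)^{L-1}$ clusters. The total weight is at most $k^4(4\Delta\rho)^{L-1}=O(\Delta^{-2})$.

Otherwise $W$ is a conflict meeting $K$, or a cluster containing some $\gamma\in K\setminus R$. Then $W$ has a second colour $a$, which occurs in $K$. We claim that $W$ contains a $(K\cup\{(u,b)\})$-link. If $W$ is a conflict, then it is a cycle, and any other member of colour $b$ is in such a link. Suppose $W$ is a cluster. Since $\gamma$ and $R$ are picked, the vertex of $\gamma$ is not used by $R$, so it is not adjacent to $u$. On the path in $W$ from $(u,b)$ to $\gamma$, the member before $\gamma$ is therefore internal and has colour $b$, so it is in such a link. Take this link together with $(u,b)$. By \eqref{Links}, the total weight is at most $kM\cdot\rho M^2\sigma=2M^3\sigma$.

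The four contributions sum to at most $2\ell^{-4}$.
\end{proof}

For an assignment $\alpha=(v,c)$, consider the following random variables.
\begin{itemize}
\item $X_1(v)$ is the number of ordered pairs of distinct neighbours of $v$ that pick the same colour.
\item $X_2(\alpha)$ is $Y_\alpha$ times the number of faulty neighbours of $v$.
\item $X_3(\alpha)$ is $Y_\alpha$ times the number of triples $(w,u,x)$ such that $vwux$ is a $4$-cycle, $w$ and $x$ pick the same colour, and $u$ is faulty.
\end{itemize}

\begin{lem}\label{Counts}
$X_1(v)$ is $5\Delta^2/k$-bounded, $X_2(\alpha)$ is $3\Delta\ell^{-4}$-bounded, and $X_3(\alpha)$ is $k/\ell$-bounded.
\end{lem}

\begin{proof}
Fix $U$. The variable $X_1(v)$ is a sum of products $Y_{(w,a)}Y_{(x,a)}$. Deleting the factors indexed by $U$ gives a polynomial of weight at most $\Delta^2k\rho^2+2M\Delta\rho+M^2\leq5\Delta^2/k$.

For $X_2(\alpha)$, let $R:=\{\alpha\}$ and $K:=U\cup R$. Lemma~\ref{Fault} applies to all but at most $M(t+1)$ neighbours of $v$. Counting each exception as $1$ gives weight at most $2\Delta\ell^{-4}+M(t+1)\leq3\Delta\ell^{-4}$.

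For $X_3(\alpha)$, sum over the triple $(w,u,x)$ and the common colour $a$. If $(w,a)$ or $(x,a)$ is in $U$, then bound the term by $Y_{(w,a)}Y_{(x,a)}$ with the factors indexed by $U$ deleted. These terms have total weight at most $2M\Delta t\rho+M^2t$.

Otherwise let $R:=\{\alpha,(w,a),(x,a)\}$ and $K:=U\cup R$. Lemma~\ref{Fault} applies unless $u$ is used by $U$, or is adjacent to a vertex $y\notin\{v,w,x\}$ used by $U$. There are at most $Mt^2+M\Delta t^2$ exceptional triples. For these use $Y_{(w,a)}Y_{(x,a)}$, with total weight at most $8M\Delta t^2/k$. For each of the at most $t\Delta^2$ other triples, multiply $Y_{(w,a)}Y_{(x,a)}$ by the polynomial from Lemma~\ref{Fault}. This has total weight at most $t\Delta^2\cdot k\rho^2\cdot2\ell^{-4}\leq k\ell^{-3}$. By \eqref{Params}, the contributions sum to at most $k/\ell$.
\end{proof}

\subsection{Upper Bound}

We recolour the faulty vertices with new colours. Cai, Perarnau, Reed and Watts~\cite{CPRW} similarly use a reserve of colours to finish a semi-random acyclic edge-colouring. We use the following form of a theorem of Wanless and Wood, whose proof is based on the counting method of Rosenfeld~\cite{Rosenfeld}. A \emph{constraint} is a set $A$ of vertices together with a family of forbidden colourings of $A$. It has \emph{index} $i$ if, for each $v\in A$, there is a subset of $A\setminus\{v\}$ of size $|A|-1-i$ on which no two forbidden colourings agree.

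\begin{thm}[{\cite[Theorem~3]{WW}}]\label{Counting}
Consider finitely many constraints, each with a specified index. Let $E_i(v)$ be the number of constraints of index $i$ containing $v$. If $\lambda\geq1$ and $k\geq\lambda+\sum_{i\geq0}\lambda^{-i}E_i(v)$ for every vertex $v$, then some $k$-colouring violates no constraint.
\end{thm}

\begin{proof}[Proof of the upper bound in Theorem~\ref{Main}]
For each vertex $v$, let $B_v$ be the union of the event in Lemma~\ref{Mass} and the event that, for some $\alpha$ on $v$, one of
$$H(\alpha),\quad J(\alpha,\alpha'),\quad N(\alpha,z),\quad X_1(v),\quad X_2(\alpha),\quad X_3(\alpha)$$
exceeds twice its bound in Lemma~\ref{Threats} or~\ref{Counts}. Only $\Delta^{O(L)}$ of these variables can be non-zero. By Theorem~\ref{Tail} and Lemma~\ref{Mass}, $\PP(B_v)\leq\exp(-\Omega(\ell^{11}))$.

Generate the pick of each vertex from its own independent uniform variable in $[0,1]$. One round of updates at $v$, including the safety test, depends only on the current state within distance $3L$ of $v$. So $B_v$ is determined by the uniform variables within distance $3L(T+1)$ of $v$. It is thus mutually independent of all but $\Delta^{O(LT)}=\exp(O(\ell^{10}))$ other events. By the Lov\'asz Local Lemma, there is an outcome in which no $B_v$ occurs. Fix it.

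No vertex is ever unsafe, so $S_v\geq\frac12$ for every $v$, and every vertex picks a colour. Let $Z$ be the set of faulty vertices. The picks form an acyclic colouring of $G-Z$, since an alternating cycle is either a conflict or contains a cluster. Every vertex has at most $D:=6\Delta\ell^{-4}$ neighbours in $Z$. Every vertex also has fewer than $L$ neighbours outside $Z$ of any one colour, as otherwise these neighbours would lie in picked conflicts or clusters.

Recolour $Z$ from a new set of $k$ colours, subject to the following constraints. We count those containing a given $v\in Z$.
\begin{itemize}
\item No edge of $G[Z]$ is monochromatic. This gives at most $\Delta$ constraints of index $0$.
\item Suppose that a cycle of length $2j$ alternates between $Z$ and one colour class of $G-Z$. Then its $j$ vertices in $Z$ are not monochromatic. This constraint has index $j-2$. For $j=2$, the bound on $X_3$ gives at most $2k/\ell$ constraints. For $j\geq3$, choose the two neighbours of $v$ on the cycle, and then follow the cycle around. The bound on $X_1$ gives at most $(10\Delta^2/k)(DL)^{j-2}t$ constraints.
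\item No cycle of length $2j$ in $G[Z]$ has both sides of its bipartition monochromatic. This gives at most $tD^{2j-2}$ constraints of index $2j-3$.
\end{itemize}
Let $\lambda:=k/2$. Since $t\Delta^2/k\leq k\ell$ and $DL/k=O(\ell^{-3})$,
$$\sum_{i\geq0}\lambda^{-i}E_i(v)\leq\Delta+\frac{2k}{\ell}+\frac{10t\Delta^2}{k}\sum_{j\geq3}\Big(\frac{2DL}{k}\Big)^{j-2}+\sum_{j\geq2}tD^{2j-2}\Big(\frac2k\Big)^{2j-3}\leq\frac{k}{100}+O\Big(\frac k\ell\Big).$$
This is at most $k/2$, so Theorem~\ref{Counting} applies. The resulting colouring of $G$ is proper, and no cycle is coloured by two old colours, by an old and a new colour, or by two new colours. Hence $\chi_a(G)\leq2k\leq201\Delta\max\{1,\sqrt{t/\ell}\}$.
\end{proof}

\subsection{Lower Bound}

The following is the random graph argument of Alon, McDiarmid and Reed~\cite{AMR}, applied with larger colour classes; compare \cite{CCP}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{Main}]
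An $n$-vertex graph with an acyclic $s$-colouring has at most $(s-1)n$ edges, since any two colour classes induce a forest. By Bertrand's postulate, some projective plane has an incidence graph that is regular of degree between $\Delta/2$ and $\Delta$. This graph is $K_{2,2}$-free, so $a(\Delta,t)\geq\Delta/4+1$.

Let $s:=\lfloor10^{-4}\Delta\sqrt{t/\ell}\rfloor$. It remains to show that $a(\Delta,t)>s$ when $s\geq\Delta/4$. In this case $t\geq100\ell$. Consider the random graph $G(n,p)$ with $n:=\lceil\Delta^2/t\rceil$ and $p:=\Delta/(2n)$. Degrees have mean at most $\Delta/2$, and codegrees have mean at most $t/4$. By the Chernoff bound, with probability $1-o(1)$ the graph is $K_{2,t}$-free with maximum degree at most $\Delta$.

Fix an $s$-colouring of the vertex set, and let $r:=\lfloor n/(2s)\rfloor$. Then $r\geq2$ since $t\leq\Delta^{2/3}$, and $\Delta/(8s)\leq rp\leq1$. Cutting each colour class into $r$-sets leaves at most $n/2$ vertices unused, so there are $s$ disjoint monochromatic $r$-sets.

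Let $X$ count the $4$-cycles in the bipartite graph between two of these sets. Then $\E X\geq(rp)^4/16$. Conditional on the presence of one such cycle, the expectation of $X$ is at most $1+4rp^2+4r^2p^3+r^4p^4\leq10$. Hence
$$\PP(X>0)\geq\frac{(\E X)^2}{\E X^2}\geq\frac{(rp)^4}{160}.$$
If $X>0$ then the colouring is not acyclic, and these events are independent for different pairs of sets. So the colouring is acyclic with probability at most
$$\exp\Big(-\frac{s^2}{4}\cdot\frac{1}{160}\Big(\frac{\Delta}{8s}\Big)^4\Big)\leq\exp(-30\ell\Delta^2/t).$$
There are $s^n\leq\exp(4\ell\Delta^2/t)$ colourings, so with probability $1-o(1)$ none is acyclic.
\end{proof}

\section{Reflection}\label{Reflection}

The two terms in Theorem~\ref{Main} enter the proof separately. The condition $k\geq100\Delta$ makes the sums over long paths and cycles converge. The condition $k^2\geq10^4t\Delta^2/\log\Delta$ keeps the total threat to an assignment below a small multiple of $\log\Delta$, so no $p_\alpha$ grows by more than a small power of $\Delta$. A direct application of the Local Lemma or of Theorem~\ref{Counting} needs the corresponding quantity to be bounded, which leads to Theorem~\ref{Old}.

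The upper limit on $t$ comes from \eqref{Bridges}. If two vertices with about $t$ common neighbours receive the same colour, then those neighbours must receive distinct colours, and a random colouring gives about $t^2/k$ repeated pairs among them. When this number is not small, assignments of the same colour can share many threats, and the proof of Lemma~\ref{Spread} breaks down. The graphs that give the general lower bound in \cite{AMR} are in this regime. It remains open whether every graph with maximum degree $\Delta$ has acyclic chromatic number $O(\Delta^{4/3}/(\log\Delta)^{1/3})$.

\end{document}
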